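\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\thi}{\theta_i}
\newcommand{\thr}{\theta_r}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Binding and glancing of resonantly drifting spiral waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resonantly forced spiral wave that drifts into a boundary may reflect, glance
along it, or stay bound to it. The first-order response function equations
describe reflection, but glancing and binding have been thought to lie beyond
them. We prove that these equations contain both effects, and we determine when
they occur. If the frequency shift caused by the boundary has one sign, a single
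critical incidence angle separates binding from reflection, and the reflected
path turns parallel to the boundary with a square-root law. If the response
functions have oscillatory tails, then at every forcing amplitude infinitely
many windows of incidence angle lead to capture. We obtain their positions and
widths, and show that the side of the normal on which they lie is a property of
the spiral alone. For a generic far field with one leading exponent, all weakly
forced spirals reflect if and only if the tail of the interaction is monotone
and repulsive. Otherwise the fraction of incidence angles that bind stays
bounded away from zero as the forcing vanishes.
\end{abstract}

\maketitle

\section{Introduction}

A spiral wave fills the medium that supports it, yet it feels perturbations only
near its core and therefore moves like a particle~\cite{BB03}. One way to set
this particle in motion is to modulate the medium at the rotation frequency. The
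core then drifts along a straight line~\cite{Agladze} until it meets a boundary.
What happens next decides whether resonant drift can remove a spiral from a
medium, and it has been studied for more than thirty years.

Biktashev and Holden~\cite{BH93,BH95} traced reflection to the change in
rotation frequency near the boundary, and solved a model in which all boundary
effects decay as one exponential. Simulations by Langham and Barkley~\cite{LB13}
later showed two further outcomes for large-core spirals. Some trajectories
\emph{glance}: they follow the boundary for a while and leave almost parallel to
it. Others \emph{bind} and never leave. Langham, Biktasheva and
Barkley~\cite{LBB14} then replaced the exponential model with equations derived
from response functions, for a boundary formed by a small step in a parameter.
They integrated these equations numerically for several spirals and found close
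agreement with simulations. Every trajectory they reported was reflected. They
concluded that glancing and binding are not predicted at first order, and left
their explanation as an open problem.

Attachment is better understood when there is no forcing. An unforced spiral can
settle where the boundary-induced normal drift vanishes. This accounts for drift
along a step~\cite{BBBF10}, for orbits around a localized
inhomogeneity~\cite{BBB10}, and for bound states in the complex Ginzburg--Landau
equation~\cite{AKW93,AK02}. Laws of interaction with no-flux walls and with
other spirals have recently been derived for general media~\cite{DeCoster}. The
forced problem is different. The spiral propels itself in a direction that the
boundary keeps turning, and one has to decide whether a trajectory arriving from
infinity can enter a bound state at all. To our knowledge no criterion for this
has been given.

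In this paper we show that the equations of Ref.~\cite{LBB14} already contain
binding and glancing. We find two mechanisms, give explicit laws for each, and
combine them into a necessary and sufficient condition for all weakly forced
spirals to reflect. The results are theorems about the reduced equations. The
reduction itself is the standard first-order approximation, which we take from
Ref.~\cite{LBB14} and do not justify anew.

\section{Theory}\label{sec:theory}

Let $\partial_t\vect u=\vect D\nabla^2\vect u+\vect f(\vect u,p)$ have a rigidly
rotating spiral of frequency $\omega$. In corotating polar coordinates its
profile is $\vect U(\rho,\theta)$, and its rotational and translational response
functions are $\vect W_0$ and $\vect W_1$. The parameter $p$ is lowered by
$\epsilon_s$ in the half-plane $x<0$. Resonant forcing of amplitude $\epsilon_f$
produces a drift of speed $\epsilon_fA$. With time measured in units of
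$1/\epsilon_s$, the center $(X,Y)$ and phase $\Phi$ obey~\cite{LBB14}
\begin{align}
\dot X&=S_X(X)+\delta\cos\Phi,\label{eq:X}\\
\dot Y&=S_Y(X)+\delta\sin\Phi,\label{eq:Y}\\
\dot\Phi&=S_\Phi(X),\label{eq:Phi}
\end{align}
where $\delta=\epsilon_fA/\epsilon_s>0$. We call $\delta$ the forcing amplitude.
For $X>0$ the formulas of Ref.~\cite{LBB14} can be written as
\begin{align}
S_\Phi(X)&=-\frac1\pi\int_X^\infty m_0(\rho)\,\rho\arccos(X/\rho)\,d\rho,
\label{eq:SPhi}\\
S_X(X)&=\frac1\pi\int_X^\infty m_1(\rho)\sqrt{\rho^2-X^2}\,d\rho,
\label{eq:SX}
\end{align}
with
\begin{equation}
m_j(\rho)=\int_0^{2\pi}\re\big(e^{ij\theta}\vect W_j\big)\cdot
\partial_p\vect f(\vect U,p)\,d\theta,\qquad j=0,1.
\end{equation}

Equations~\eqref{eq:X} and~\eqref{eq:Phi} form a closed system on a cylinder.
Much of our analysis uses the integrated frequency shift
\begin{equation}
Z(X)=-\int_X^\infty S_\Phi(X')\,dX',\qquad Z'=S_\Phi .
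\end{equation}
The closed system is unchanged by the \emph{mirror transformation}
$(\Phi,Z)\to(-\Phi,-Z)$, which reverses the signs of the incident and reflected
angles.

\section{Assumptions and Methods}\label{sec:methods}

Throughout, $S_X$ and $S_\Phi$ are bounded and continuously differentiable,
$S_X\to0$ as $X\to+\infty$, and $S_\Phi$ is integrable there.
Theorem~\ref{th:one} needs little more than this. The other results use the form
of the far field.

The two response functions solve almost the same far-field problem. If
$\mathcal L^+$ is the adjoint of the linearization about $\vect U$, then
$\mathcal L^+\vect W_j=-ij\omega\vect W_j$~\cite{BBBF10}. The function
$\hat{\vect W}=e^{i\theta}\vect W_1$ therefore satisfies
\begin{equation}
\mathcal L^+\hat{\vect W}=\rho^{-2}\vect D\,(2i\partial_\theta+1)\hat{\vect W},
\end{equation}
which differs from the equation for $\vect W_0$ only at order $\rho^{-2}$. This
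motivates the following hypothesis.

\medskip\noindent\textbf{Hypothesis (H).}
There are complex numbers $\nu=\alpha+i\beta$ ($\alpha>0$, $\beta\ge0$), $\mu$,
$a_0$, $a_1$, continuous $2\pi$-periodic functions $\vect U_\infty$ and
$\vect W_\infty$, and a phase $\chi(\rho)$ such that, uniformly in $\theta$ as
$\rho\to\infty$,
\begin{align}
\vect U&=\vect U_\infty(\theta+\chi)+o(1),\\
\re\big(e^{ij\theta}\vect W_j\big)&=
\re\big[a_j\rho^\mu e^{-\nu\rho}\vect W_\infty(\theta+\chi)\big]
+o\big(\rho^{\re\mu}e^{-\alpha\rho}\big).
\end{align}
If $\beta=0$, then $\mu$, $a_j$ and $\vect W_\infty$ are real. The numbers
$a_0$, $a_1$ and
$\Gamma=\int_0^{2\pi}\vect W_\infty\cdot\partial_p\vect f(\vect U_\infty,p)\,d\xi$
are nonzero. If $\beta>0$, then $\im(\nu a_1/a_0)\ne0$.
\medskip

In words, one real spatial exponent or one conjugate pair dominates, with
generic coefficients. Far fields of this type are familiar from the
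Ginzburg--Landau equation, where both real and complex $\nu$
occur~\cite{AKW93,AK02,BB03}. For general systems with positive diffusion,
Sandstede and Scheel~\cite{SS23} have proved exponential localization of the
response functions and related eigenfunction expansions. Sign changes of the
response functions have been computed in the Barkley model~\cite{BBB10}. We do
not prove (H) for that model.

Define real constants $\kappa$ and $\ell$ by
\begin{equation}
\kappa-\ell\nu=\nu a_1/a_0,\qquad\text{with }\ell=0\text{ if }\beta=0.
\label{eq:kl}
\end{equation}
Under (H), $\kappa\ne0$ if $\beta=0$, and $\ell\neq0$ if $\beta>0$.

\begin{lemma}\label{lem:tail}
Assume (H). Put $M(X)=X^{\re\mu+1/2}e^{-\alpha X}$ and
$C=a_0\Gamma/(\nu^2\sqrt{2\pi\nu})$. As $X\to\infty$,
\begin{align}
Z^{(k)}&=\re\big[(-\nu)^kCX^{\mu+1/2}e^{-\nu X}\big]+o(M),&k&=0,1,2,
\label{eq:tailZ}\\
S_X^{(k)}&=\kappa Z^{(k)}+\ell Z^{(k+1)}+o(M),&k&=0,1.
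\label{eq:tailS}
\end{align}
\end{lemma}

The overlap $\Gamma$ does not appear in Eq.~\eqref{eq:kl}. Hence $\kappa$ and
$\ell$ do not depend on which parameter is stepped or on the sign of the step.
We use (H) only through Eqs.~\eqref{eq:tailZ} and~\eqref{eq:tailS}.

Our methods are comparison of solutions of a scalar equation and an energy
balance along a separatrix. The latter is the idea of Melnikov's
method~\cite{GH} and of the theory of capture at a separatrix~\cite{Neishtadt}.
All proofs are given in the appendix.

\section{Results}\label{sec:results}

We use the angle conventions of Ref.~\cite{LBB14}. For each
$\thi\in(-\pi/2,\pi/2)$ there is a unique trajectory of
Eqs.~\eqref{eq:X} and~\eqref{eq:Phi} with $X\to\infty$ and $\Phi\to\pi-\thi$ as
$t\to-\infty$. It is \emph{reflected} if $X\to\infty$ and $\Phi\to\thr$
(mod $2\pi$) as $t\to+\infty$, with $|\thr|<\pi/2$. It is \emph{bound} if $X(t)$
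is bounded for $t\ge0$. Specular reflection means $\thr=\thi$.

\subsection{Frequency shift of one sign}

Suppose first that the boundary always turns the drift the same way. By the
mirror transformation we may take $S_\Phi<0$. Then $z=Z(X)$ can replace $X$, and
$\psi=3\pi/2-\Phi$ can replace time. Writing $G(z)=S_X(X)$, we get
\begin{equation}
\frac{dz}{d\psi}=\delta\sin\psi-G(z).\label{eq:scalar}
\end{equation}
Infinity is now the line $z=0$. The spiral leaves this line at
$\psi=\thi+\pi/2$, and is reflected if it returns to it before $\psi=2\pi$. The
Biktashev--Holden model is the case of linear $G$.

\begin{theorem}\label{th:one}
Suppose that $S_\Phi<0$ on $[X_0,\infty)$, that $S_X(X_0)>\delta$, and that
$S_X'/S_\Phi$ has a finite limit $\kappa$ as $X\to\infty$. There is a critical
angle $\theta_c\in[-\pi/2,\pi/2)$ with the following properties.
\begin{enumerate}
\item[(a)] Spirals with $\thi>\theta_c$ are reflected. Spirals with
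$\thi<\theta_c$ are bound, and all tend to the same periodic orbit, on which
$\Phi$ decreases by $2\pi$ in each period.
\item[(b)] If $\theta_c>-\pi/2$, then as $\thi\downarrow\theta_c$,
\begin{equation}
\thr+\frac\pi2\sim\sqrt{2k\,(\thi-\theta_c)},\label{eq:glance}
\end{equation}
where $k=\cos\theta_c\,\exp[-\int G'(z)\,d\psi]>0$ and the integral is taken
along the trajectory with $\thi=\theta_c$.
\item[(c)] If $S_X\ge0$ on $[X_0,\infty)$, then $\theta_c=-\pi/2$. If instead
$S_X(X_*)=0$ for some $X_*>X_0$ and $S_X<0$ on $(X_*,\infty)$, then
$\theta_c>-\pi/2$ whenever
\begin{equation}
\delta\le\frac12\int_{X_*}^\infty|S_\Phi|\,dX.\label{eq:threshold}
\end{equation}
\item[(d)] If $\kappa<0$, then as $\delta\to0$ the critical angle tends to the
unique root in $(-\pi/2,\pi/2)$ of
\begin{equation}
|\kappa|\cos\theta-\sin\theta=e^{-|\kappa|(3\pi/2-\theta)}.\label{eq:limit}
\end{equation}
\end{enumerate}
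\end{theorem}

The mechanism is a race. The forcing points away from the boundary for only half
a turn of $\Phi$, and the spiral has to reach $z=0$ in that half turn. If it
fails, it is nearer the boundary at the same stage of the next turn, and so it
fails every time. A spiral that only just succeeds escapes at the last moment,
when the forcing is parallel to the boundary. This is the glancing described by
Eq.~\eqref{eq:glance}, and it does not require grazing incidence. The same
equation shows that the slope of the reflection law diverges at $\theta_c$.

\subsection{Oscillatory far field}

Now let $\beta>0$. Differentiating Eq.~\eqref{eq:X} gives
\begin{equation}
\ddot X=S_X'(X)\,\dot X-\delta\sin\Phi\;Z'(X).
\end{equation}
Near grazing, $\sin\Phi\approx\pm1$. The center then moves like a particle in
the potential $\pm\delta Z$ with friction coefficient $-S_X'$. The potential is
a sequence of wells separated by barriers, and the barriers grow toward the
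boundary. A spiral that just clears one barrier bounces off the next. It is
captured if it has lost enough energy by the time it comes back.

The friction changes sign within each well, so the outcome is not obvious.
Equation~\eqref{eq:tailS} settles it. The term $\kappa Z$ does no net work
around a well at leading order, while the work of the term $\ell Z'$ has the
same sign at every energy. To state the result, put $\sigma=-\sgn\ell$,
$q=e^{-2\pi\alpha/\beta}$ and
\begin{equation}
V(x)=e^{-\alpha x}\Big(\cos\beta x+\frac\alpha\beta\sin\beta x\Big),\qquad
K=\int_{x_L}^0\frac{V'(x)^2\,dx}{\sqrt{2[1-V(x)]}},\label{eq:VK}
\end{equation}
where $x_L$ is the root of $V=1$ in $(-2\pi/\beta,-\pi/\beta)$. Let
$X_1<X_2<\cdots$ be the local maxima of $\sigma Z$ in the far field, and let
\begin{equation}
h_n=\sigma Z(X_n),\qquad\lambda_n=\sqrt{h_n/\delta}.
\end{equation}
By Lemma~\ref{lem:tail}, $X_{n+1}-X_n\to2\pi/\beta$ and $h_{n+1}/h_n\to q$. The
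$n$th \emph{block} is the interval of angles with $\sigma\thi>0$ and
\begin{equation}
q^{2/3}\le\frac{\delta\cos^2\thi}{2h_n}\le q^{-2/3}.\label{eq:block}
\end{equation}
Consecutive blocks overlap for large $n$, so they cover all angles close enough
to $\sigma\pi/2$.

\begin{theorem}\label{th:osc}
Assume (H) with $\beta>0$. There are $n_0$ and $\lambda_*>0$, independent of
$\delta$, such that the following hold when $n\ge n_0$ and
$\lambda_n\le\lambda_*$.
\begin{enumerate}
\item[(a)] The $n$th block contains an open interval $I_n$ of angles at which
the spiral is bound. These spirals converge to an asymptotically stable
equilibrium of Eqs.~\eqref{eq:X} and~\eqref{eq:Phi}, located at the minimum
$\bar X_n$ of $\sigma Z$ that precedes $X_n$. The position and length of $I_n$
are given by
\begin{align}
\frac\pi2-|\thi|&=\sqrt{\frac{2h_n}{\delta}}\;[1+O(\lambda_n)]
\quad\text{for }\thi\in I_n,\label{eq:pos}\\
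|I_n|&=\sqrt2\,|\ell|K\,\frac{h_n}{\delta}\;[1+o(1)],\label{eq:width}
\end{align}
where $o(1)\to0$ as $n\to\infty$ and $\lambda_n\to0$.
\item[(b)] At the two ends of $I_n$ the trajectory converges to a saddle at
$X_n$. All other angles in the block are reflected, with
$\thr=\thi+O(\lambda_n^2)$. The time spent near $X_n$ diverges as $\thi$
approaches either end of $I_n$.
\item[(c)] Form blocks near $-\sigma\pi/2$ in the same way from the maxima of
$-\sigma Z$. In each of them every angle but one is reflected, and the remaining
trajectory converges to a saddle.
\end{enumerate}
\end{theorem}

At any fixed amplitude $\lambda_n\to0$, so there are infinitely many windows
$I_n$. In the limit, successive distances from grazing have ratio $q^{1/2}$ and
successive widths have ratio $q$. The windows occur on one side of the normal
only. That side is set by $\ell$, so it is unchanged if the step is reversed or
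a different parameter is stepped.

A captured spiral is phase locked to the forcing. By Eq.~\eqref{eq:Y} it slides
along the boundary with velocity
\begin{equation}
\dot Y=S_Y(\bar X_n)+\sigma\sqrt{\delta^2-S_X(\bar X_n)^2}.
\end{equation}
Just outside each window the spiral follows the line $X=X_n$ for as long as one
pleases, and then leaves almost parallel to it. This is a second form of
glancing.

\subsection{Weak forcing}

With an oscillatory far field, binding is not confined to grazing incidence.

\begin{theorem}\label{th:any}
Assume (H) with $\beta>0$. For every $\thi$ there is a sequence of amplitudes
$\delta_j\to0$ at which the spiral is bound. If $\thi$ is close enough to
$\sigma\pi/2$, it is bound on infinitely many intervals of $\delta$, which
accumulate at zero and are separated by amplitudes at which it is reflected.
\end{theorem}

The reason for the first statement is topological. The distance of closest
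approach can never equal a zero of $S_\Phi$, yet it must tend to infinity as
$\delta\to0$. For general $\thi$ we do not claim that the $\delta_j$ fill
intervals, since the bound trajectories may be separatrices as in
Theorem~\ref{th:osc}(c).

The two mechanisms together give the following criterion.

\begin{theorem}\label{th:crit}
Assume (H), and suppose that $S_X$ is positive somewhere.
\begin{enumerate}
\item[(a)] If $\beta=0$ and $S_X>0$ for large $X$, then for all sufficiently
small $\delta$ every incident spiral is reflected.
\item[(b)] In every other case there is a $c>0$ such that, for all sufficiently
small $\delta$, the set of bound incidence angles contains an interval of length
at least $c$.
\end{enumerate}
\end{theorem}

Reversing the step reverses $S_X$. For a given spiral and parameter, at most one
of the two signs of the step can therefore fall under case (a).

\subsection{Comparison with published simulations}

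The large-core spiral of Ref.~\cite{LBB14} has an attracting root of $S_X$ at
$X_*\approx2.5$, and its phase decreases in the boundary region. If these signs
persist to infinity and $S_X'/S_\Phi$ converges, Theorem~\ref{th:one} applies.
Binding must then appear in the same equations once $\delta$ is below $S_X(0)$
and satisfies Eq.~\eqref{eq:threshold}. The trend reported there, that $\thr$
falls as the amplitude is lowered, is in the direction of the glancing limit
$\thr=-90^\circ$. If the tails oscillate instead, Theorem~\ref{th:osc} gives
binding. Response functions computed on a finite disk do not decide between
these possibilities.

In the no-flux simulations of Ref.~\cite{LB13}, spirals bind at one amplitude
for $\thi\lesssim-52^\circ$ and reflect at larger angles. At a higher amplitude
they glance with $\thr\approx-85^\circ$. Both effects were also seen at a step.
A bound interval adjoining $-90^\circ$ and an exit direction near $-90^\circ$
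are the features given by Theorem~\ref{th:one}. The agreement is only
qualitative, however. The simulated glancing fills a wide range of angles, and
binding was not seen at the lowest amplitude. Those runs used finite forcing and
strong boundaries, and we do not claim to account for their thresholds.

\section{Discussion}

We have shown that glancing and binding are first-order effects. They need
neither strong forcing nor a strong boundary. Under (H), the outcome at weak
forcing is decided by the tail of the interaction, even where that tail is too
small to be seen in a plot of the boundary functions. Complete reflection, as in
the repulsive Biktashev--Holden model, is one of three cases. The other two give
a critical angle and a cascade of capture windows.

The bound states differ from those of unforced spirals. An unforced spiral
settles at a zero of $S_X$. The phase-locked states of Theorem~\ref{th:osc} sit
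at zeros of $S_\Phi$, where the spiral regains resonance, and the forcing
cancels the remaining normal drift. The states of Theorem~\ref{th:one} are not
locked at all, and the direction of forced drift keeps rotating.

There are limits to what should be expected in an experiment. Each phase-locked
state is a hyperbolic sink. It therefore survives sufficiently small smooth
corrections to the equations, as does capture into it from a given starting
point. The infinite cascade requires exact resonance. A detuning adds a constant
to $S_\Phi$ and removes its distant zeros, leaving only finitely many locked
states.

Two questions remain. The first is to compute $\nu$ and $a_1/a_0$ for the
Barkley model, which would turn Eqs.~\eqref{eq:limit}, \eqref{eq:pos}
and~\eqref{eq:width} into numbers. The second concerns no-flux walls. Our proofs
use only the form of Eqs.~\eqref{eq:X} and~\eqref{eq:Phi} and the tails in
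Lemma~\ref{lem:tail}. They would apply to the wall interactions of
Refs.~\cite{AKW93,DeCoster} wherever those have such tails.

\appendix*
\section{Derivations and proofs}

\subsection{Proof of Lemma~\ref{lem:tail}}

An integral over a full period in $\theta$ is unaffected by the shift $\chi$, so
(H) gives
$m_j=\re[a_j\Gamma\rho^\mu e^{-\nu\rho}]+o(\rho^{\re\mu}e^{-\alpha\rho})$.
Differentiating Eqs.~\eqref{eq:SPhi} and~\eqref{eq:SX}, we find
\begin{equation}
Z''=\frac1\pi\int_X^\infty\frac{m_0\,\rho\,d\rho}{\sqrt{\rho^2-X^2}},\qquad
S_X'=-\frac X\pi\int_X^\infty\frac{m_1\,d\rho}{\sqrt{\rho^2-X^2}}.
\end{equation}
Put $\rho=X+r$ and divide by $M(X)$. For large $X$ both integrands are bounded
by a constant times $(1+r)^{|\re\mu|+1}r^{-1/2}e^{-\alpha r}$. Dominated
convergence and $\int_0^\infty r^{-1/2}e^{-\nu r}dr=\sqrt{\pi/\nu}$ give
\begin{align}
Z''&=\re\big[\nu^2CX^{\mu+1/2}e^{-\nu X}\big]+o(M),\\
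S_X'&=-\re\big[(a_1/a_0)\nu^2CX^{\mu+1/2}e^{-\nu X}\big]+o(M).
\end{align}
Each integration from $+\infty$ multiplies the bracket by $-1/\nu$ and leaves an
error $o(M)$. This gives Eq.~\eqref{eq:tailZ}, and Eq.~\eqref{eq:tailS} then
follows from Eq.~\eqref{eq:kl}.\hfill$\square$

\subsection{Incoming and outgoing trajectories}\label{app:ends}

Where $\dot X\ne0$ we have $d\Phi/dX=S_\Phi/(S_X+\delta\cos\Phi)$. Fix
$\Phi_\infty$ with $\cos\Phi_\infty\ne0$. For large $X$ and $\Phi$ near
$\Phi_\infty$, the right-hand side and its $\Phi$-derivative are bounded by a
constant times the integrable function $|S_\Phi|$. The integral equation with
limit $\Phi_\infty$ is therefore a contraction on a far enough half-line. It has
a unique solution, continuous in $\Phi_\infty$ and $\delta$. This defines the
incoming trajectories.

By the same bound, a trajectory that crosses a distant line outward with $\Phi$
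near $\Phi_\infty$ is reflected. Hence reflection is an open condition on
$(\thi,\delta)$. On the reflected set, the closest approach $\min_tX(t)$ is
attained within a finite stretch of trajectory and is continuous.

\subsection{Proof of Theorem~\ref{th:one}}

The map $z=Z(X)$ takes $[X_0,\infty)$ onto $(0,z_0]$, where $z_0=Z(X_0)$. Since
$G'=S_X'/S_\Phi$, the function $G$ is $C^1$ on $[0,z_0]$, with $G(0)=0$ and
$G'(0)=\kappa$. Extend it to a $C^1$ function on $\mathbb R$ with bounded
derivative. The incoming trajectory is the solution of Eq.~\eqref{eq:scalar}
with $z(\psi_i)=0$, where $\psi_i=\thi+\pi/2\in(0,\pi)$. It stays below $z_0$
because $G(z_0)>\delta$. It describes the spiral until its next zero $\psi_r$,
if there is one, and then $\thr=3\pi/2-\psi_r$.

At a zero of any solution, $z'=\delta\sin\psi$. If also $\sin\psi=0$, then
$z''=\delta\cos\psi$. Modulo $2\pi$, zeros in $(0,\pi)$ are therefore upward
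crossings and zeros in $(\pi,2\pi)$ are downward crossings. A zero at $\pi$ is a
strict maximum and a zero at $2\pi$ is a strict minimum. In particular, a
positive solution cannot reach zero in $(0,\pi]$.

(a) Let $\zeta$ be the solution with $\zeta(2\pi)=0$. It is positive just before
$2\pi$. Let $\psi_c$ be its largest zero in $[0,2\pi)$, or $\psi_c=0$ if there
is none. Zeros in $[\pi,2\pi)$ are followed by negative values, so $\psi_c<\pi$.
Put $\theta_c=\psi_c-\pi/2$.

If $\psi_i>\psi_c$, then $z<\zeta$ at $\psi_i$ and hence everywhere. Thus
$z(2\pi)<0$, so $\psi_r\in(\pi,2\pi)$ and the spiral is reflected.

If $\psi_i<\psi_c$, then $z(\psi_c)>0=\zeta(\psi_c)$. Hence $z>\zeta\ge0$ on
$[\psi_c,2\pi]$, and $z$ remains positive up to $3\pi$. In particular
$z(\psi_i+2\pi)>z(\psi_i)$. Comparing $z$ with its translate gives
$z(\psi+2\pi)>z(\psi)$ for all $\psi\ge\psi_i$. So $z$ stays away from zero,
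and its translates increase to a positive periodic solution. Every positive
periodic solution lies above $z$, since it does so at $\psi_i$. The limit is
therefore the least such solution, whatever the value of $\psi_i$.

(b) As $\psi_i\downarrow\psi_c$ we have $z\to\zeta$ uniformly on $[0,2\pi]$, so
$\psi_r\to2\pi$. The variational equation gives
$\partial z(2\pi)/\partial\psi_i=-\delta k$ at $\psi_i=\psi_c$. Also
$\zeta\sim\delta(2\pi-\psi)^2/2$ near $2\pi$. Thus $z(\psi_r)=0$ reads
\begin{equation}
\tfrac12\delta(2\pi-\psi_r)^2[1+o(1)]=\delta k(\psi_i-\psi_c)[1+o(1)],
\end{equation}
which is Eq.~\eqref{eq:glance}.

(c) If $G\ge0$ on $[0,z_0]$, a bound solution would satisfy
$z(2\pi)\le\delta(\cos\psi_i-1)<0$, which is impossible.

In the other case, let $z^0$ be the solution with $z^0(0)=0$, and put
$b=\delta(1-\cos\psi)$. By Eq.~\eqref{eq:threshold}, $0\le b\le Z(X_*)$. So
$G(b)\le0$, with strict inequality except at finitely many points of
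$[0,2\pi]$. The difference $d=z^0-b$ satisfies $d(0)=0$ and
$d'=-g(\psi)d-G(b)$, where $g$ is a bounded difference quotient of $G$. Hence
$z^0(2\pi)=d(2\pi)>0=\zeta(2\pi)$. It follows that $\zeta(0)<0$, and so
$\psi_c>0$.

(d) As $\delta\to0$, $G(\delta y)/\delta\to\kappa y$ uniformly for bounded $y$.
So $\zeta/\delta$ converges uniformly on $[0,2\pi]$ to the solution of
$y'=\sin\psi+|\kappa|y$ with $y(2\pi)=0$, namely
\begin{equation}
y=\frac{e^{-|\kappa|(2\pi-\psi)}-|\kappa|\sin\psi-\cos\psi}{1+\kappa^2}.
\end{equation}
This is negative at $0$ and positive at $\pi$. Its zeros in between are upward
crossings, so there is exactly one, and $\psi_c$ converges to it. Substituting
$\psi=\theta+\pi/2$ gives Eq.~\eqref{eq:limit}.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:osc}}

The mirror transformation reverses $\ell$. It is therefore enough to study
$\thi$ near $+\pi/2$, with $X_n$ the maxima of $Z$ and $h_n=Z(X_n)$. We prove
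(a) and (b) when $\ell<0$, and (c) when $\ell>0$. Write $\lambda=\lambda_n$.
Limits are taken as $n\to\infty$ and $\lambda\to0$, and all constants are
independent of $n$ and $\delta$.

\emph{Step 1: scaling.} Put $x=X-X_n$, $V_n(x)=Z(X)/h_n$ and
$s_n(x)=S_X(X)/h_n$. By Eq.~\eqref{eq:tailZ}, every subsequential limit of
$Z(X_n+x)/M(X_n)$ has the form $\re[C'e^{-\nu x}]$ with $|C'|=|C|$. It has a
maximum at $x=0$, so it is a positive multiple of $V$. Hence, on compact sets,
\begin{equation}
V_n\to V\ \text{in }C^2,\qquad s_n\to s=\kappa V+\ell V'\ \text{in }C^1.
\end{equation}
Moreover $V_n$, $V_n'$, $s_n$ and $s_n'$ are $O(e^{-\alpha x/2})$ on
$x\ge-2\pi/\beta$.

We have $V'=-(|\nu|^2/\beta)e^{-\alpha x}\sin\beta x$. So $V$ falls from $1/q$
at $-2\pi/\beta$ to a minimum at $-\pi/\beta$, rises to $1$ at $0$, and falls
to a negative minimum at $\pi/\beta$. Beyond that it never exceeds $q$. These
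critical points are nondegenerate, so $V_n$ has the same shape up to $o(1)$.
Exactly, $V_n(0)=1$ and $V_n'(0)=0$.

Set $\Phi=\pi/2-\lambda y$ and $\tau=\delta\lambda t$. Then
\begin{equation}
\frac{dx}{d\tau}=v\equiv\frac{\sin\lambda y}{\lambda}+\lambda s_n(x),\qquad
\frac{dy}{d\tau}=-V_n'(x),\label{eq:xy}
\end{equation}
and
\begin{equation}
\frac{dv}{d\tau}=-\cos(\lambda y)\,V_n'+\lambda s_n'v.\label{eq:v}
\end{equation}
For $|\lambda y|<\pi/2$ we may use $(x,v)$ as coordinates. The equilibria are
the points with $v=V_n'=0$. Their Jacobian has determinant
$\cos(\lambda y)V_n''$ and trace $\lambda s_n'$. So the origin is a saddle. At
the bottom of the well to its left the trace is $\lambda[\ell V''+o(1)]$, and
that equilibrium is a sink if $\ell<0$.

\emph{Step 2: energy.} Let $\En=v^2/2+V_n$. Call a piece of trajectory with
$v\ne0$ an arc. Along an arc,
\begin{equation}
\frac{d\En}{dx}=\lambda s_n'v+(1-\cos\lambda y)V_n'.
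\end{equation}
While $v$ is bounded, Eq.~\eqref{eq:xy} gives $\sin\lambda y=O(\lambda)$. By
continuity $\lambda y$ then stays $O(\lambda)$ if it starts so. Therefore
\begin{equation}
\frac{d\En}{dx}=\lambda s_n'v+O(\lambda^2e^{-\alpha x/2}).\label{eq:energy}
\end{equation}
It follows that $\En$ changes by only $O(\lambda)$ along any arc in
$x\ge-2\pi/\beta$ that starts with bounded energy. This in turn keeps $v$
bounded, which closes the estimate. The incoming energy is
$\En_\infty=\cos^2\thi/(2\lambda^2)$, the quantity in Eq.~\eqref{eq:block}.

\emph{Step 3: possible outcomes.} An arc ends at a turning point, tends to an
equilibrium, or goes to infinity. In the first two cases $V_n=\En$ at its end.
By Eq.~\eqref{eq:v}, a leftward arc can turn only where $V_n'<0$, and a
rightward arc only where $V_n'>0$. In the block, $\En$ stays a fixed distance
above $q$ and below $1/q$ during the first two arcs. So an incoming trajectory
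either tends to the saddle at the origin or has one of three types.
\begin{enumerate}
\item[I.] It turns on the slope to the right of $x=0$ and goes to infinity.
\item[II.] It crosses $x=0$, turns on the left side of the well, and turns again
at some $x_1<0$.
\item[III.] It crosses $x=0$, turns on the left side of the well, recrosses
$x=0$ and goes to infinity.
\end{enumerate}
Types I and III are reflected with final energy $\En_\infty+O(\lambda)$. This
gives $\thr=\thi+O(\lambda^2)$.

The crossings and turning points are transversal, so each type is an open
condition on $\thi$. The stable manifold of the saddle consists of two
trajectories, so at most two angles belong to no type.

\emph{Step 4: thresholds.} Write $\En_\infty=1+\lambda\eta$. By Step 2 there is
a constant $\eta_0$ such that the type is I if $\eta<-\eta_0$ and III if
$\eta>\eta_0$. Now let $|\eta|\le\eta_0$. Then $|v|=\sqrt{2(1-V)}+o(1)$
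uniformly on the first two arcs.

Follow the incoming arc until it turns or reaches $x=0$, possibly
asymptotically. It ends at $x=o(1)$, and Eq.~\eqref{eq:energy} gives there
\begin{equation}
\En=1+\lambda[\eta+J+o(1)],\qquad
J=\int_0^\infty s'\sqrt{2(1-V)}\,dx.\label{eq:first}
\end{equation}
At a turning point $\En<1$, and at a crossing $\En>1$. So the threshold for
crossing is $\eta=-J+o(1)$.

A trajectory that crosses turns at $x_L+o(1)$. Follow it back until it turns or
reaches $x=0$, which again happens at $x=o(1)$. By Eq.~\eqref{eq:energy} the
round trip changes its energy by
\begin{equation}
2\lambda\int_{x_L}^0(\kappa V'+\ell V'')\sqrt{2(1-V)}\,dx+o(\lambda)
=2\lambda\ell K+o(\lambda).\label{eq:loop}
\end{equation}
Here the $\kappa$ term integrates to zero because $V=1$ at both ends. The $\ell$
term has been integrated by parts.

If $\ell>0$, every trajectory that crosses returns with $\En>1$ and has
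type III. Only the right-hand branch of the stable manifold can then come from
the block. Types I and III both occur and the block is connected, so that branch
does come from it. This proves (c).

If $\ell<0$, Eqs.~\eqref{eq:first} and~\eqref{eq:loop} show that the type is II
for
\begin{equation}
-J+o(1)<\eta<-J+2|\ell|K+o(1),\label{eq:window}
\end{equation}
that it is I below this range, and that it is III above it. Removing at most two
points cuts the block into at most three intervals, each of a single type. All
three types occur, so type II is one open interval $I_n$, and both its ends lie
on the stable manifold. The divergence of the time spent near the saddle follows
by continuous dependence. Finally,
\begin{equation}
\frac\pi2-\thi=\sqrt2\,\lambda+\frac{\eta\lambda^2}{\sqrt2}+O(\lambda^3),
\end{equation}
so Eq.~\eqref{eq:window} gives Eqs.~\eqref{eq:pos} and~\eqref{eq:width}.

\emph{Step 5: capture is permanent.} Take a type II trajectory, from its
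leftward crossing of $x=x_1$ to its turning point $(x_1,0)$. Close this curve
with a segment of the line $x=x_1$. The flow crosses the segment leftward, into
the enclosed region, so the trajectory stays in that region. Its closure
contains only one equilibrium, the sink. By the Poincar\'e--Bendixson theorem it
remains to exclude periodic orbits there.

Suppose they exist along a sequence with $n\to\infty$ and $\lambda\to0$. Each
consists of two arcs, since it meets the axis $v=0$ once on each side of the
sink. Along a subsequence, $\En$ converges uniformly on them to a constant
$\En_0\in[V(-\pi/\beta),1]$.

If $\En_0>V(-\pi/\beta)$, the calculation in Eq.~\eqref{eq:loop} shows that one
circuit changes the energy by
\begin{equation}
2\lambda\ell\int\frac{V'^2\,dx}{\sqrt{2(\En_0-V)}}+o(\lambda)<0,
\end{equation}
where the integral is over the part of the well with $V<\En_0$. This contradicts
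periodicity. If $\En_0=V(-\pi/\beta)$, the orbits shrink to the bottom of the
well. There the divergence $\lambda s_n'$ of Eq.~\eqref{eq:xy} is negative,
which contradicts Bendixson's criterion.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:any}}

Fix $\thi$, and suppose that the spiral is reflected for all
$\delta\in(0,\delta_0)$. Its closest approach $D(\delta)$ is continuous, by
Sec.~\ref{app:ends}. Every $X>D$ is crossed in both directions, so
$|S_X(X)|\le\delta$ for all such $X$. Since $S_X$ is nonzero at arbitrarily
large $X$, it follows that $D\to\infty$ as $\delta\to0$. Since $S_\Phi$ has
arbitrarily large zeros, $S_\Phi(D)=0$ for some $\delta$. But then
$\dot X=\dot\Phi=0$ at the point of closest approach, which makes it an
equilibrium. This is impossible, so reflection fails along a sequence
$\delta_j\to0$.

We next show that these trajectories are bound. As $S_X$ is positive somewhere,
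$X(t)$ is bounded below when $\delta$ is small. It is thus enough to show that a
trajectory unbounded above as $t\to+\infty$ is reflected.

Fix $\delta$ and use the scaling of Step 1 about a distant maximum $X_n>X(0)$ of
$Z$. Let $X_n^+$ be the next minimum of $Z$. For $x\ge0$ we always have
$|\lambda v|\le2$, so Eq.~\eqref{eq:v} gives $d(v^2)/dx=O(e^{-\alpha x/2})$.
Hence there is a constant $v_0$ such that an arc with $|v|\ge v_0$ at some
$x\ge0$ extends to $x=\infty$ with $|v|\ge v_0/2$.

The trajectory must leave the region
$\{X<X_n\}\cup\{X<X_n^+,\ \sin\Phi<0\}$. Consider its first exit after $t=0$.
There are three cases.
\begin{enumerate}
\item It exits at $X=X_n$ with $\sin\Phi>0$. Then $v>0$, because $v=0$ would be
an equilibrium. If $v\ge v_0$, it is reflected. If $v<v_0$, Step 2 applies with
$\En>1$, and it is reflected as in type III.
\item It exits at $X=X_n^+$ with $\sin\Phi<0$. This is the mirror image of the
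first case.
\item It exits with $\sin\Phi=0$ and $X_n\le X\le X_n^+$. Then
$|v|\sim1/\lambda>v_0$. If $v>0$, it is reflected. If $v<0$, its whole past lies
in $X\ge X_n$, contrary to $X(0)<X_n$.
\end{enumerate}
This proves the first statement.

For the second, fix $\thi$ near $\sigma\pi/2$ and a large $n$. Vary $\delta$ so
that $\En_\infty=\delta\cos^2\thi/(2h_n)$ runs from $q^{2/3}$ to $q^{-2/3}$.
Throughout, $\lambda=\cos\thi/\sqrt{2\En_\infty}$ is small. The variable $\eta$
passes continuously through the range~\eqref{eq:window}, so the spiral is bound
on an interval of $\delta$. At both extremes it is reflected. These amplitudes
tend to zero with $h_n$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:crit}}

Let $\beta=0$. By Lemma~\ref{lem:tail}, $S_X$ and $S_\Phi$ each have one sign
for large $X$, and $S_X'/S_\Phi\to\kappa$. By the mirror transformation we may
take $S_\Phi<0$ there. Then $Z>0$, and $S_X$ has the sign of $\kappa$.

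If $\kappa>0$, choose $X_0$ so large that $S_X>0$ and $S_\Phi<0$ on
$[X_0,\infty)$. Theorem~\ref{th:one}(c) gives (a) for all $\delta<S_X(X_0)$.

If $\kappa<0$, choose $X_0<X_+$ such that $S_X(X_0)>0$ and both $S_X$ and
$S_\Phi$ are negative on $[X_+,\infty)$. Let
$\delta<\min\{S_X(X_0),-S_X(X_+)\}$. The strip $X_0\le X\le X_+$ is then forward
invariant, and Eq.~\eqref{eq:scalar} is valid until the strip is entered. Extend
$G$ from $[0,Z(X_+)]$ as before.

The proof of Theorem~\ref{th:one}(d) applies unchanged, so $\psi_c$ has a
positive limit as $\delta\to0$. For $\psi_i<\psi_c$, the proof of
Theorem~\ref{th:one}(a) shows that $z$ stays positive and increases from one
period to the next. If it never exceeded $Z(X_+)$, it would tend to a positive
periodic solution with $\int_0^{2\pi}G(z)\,d\psi=0$. That is impossible because
$G<0$ there. So the spiral enters the strip and is bound.

Now let $\beta>0$. Fix $\lambda'\le\lambda_*$ so small that the factor $1+o(1)$
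in Eq.~\eqref{eq:width} exceeds $1/\sqrt2$ for all large $n$ with
$\lambda_n\le\lambda'$. We have $\lambda_{n+1}/\lambda_n\to q^{1/2}>q$. So for
every small $\delta$ there is a large $n$ with
$q\lambda'<\lambda_n\le\lambda'$. The corresponding window has length at least
$|\ell|Kq^2\lambda'^2$, which does not depend on $\delta$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BB03} I.~V. Biktasheva and V.~N. Biktashev,
Phys. Rev. E \textbf{67}, 026221 (2003).
\bibitem{Agladze} K.~I. Agladze, V.~A. Davydov, and A.~S. Mikhailov,
JETP Lett. \textbf{45}, 767 (1987).
\bibitem{BH93} V.~N. Biktashev and A.~V. Holden,
Phys. Lett. A \textbf{181}, 216 (1993).
\bibitem{BH95} V.~N. Biktashev and A.~V. Holden,
Chaos Solitons Fractals \textbf{5}, 575 (1995).
\bibitem{LB13} J. Langham and D. Barkley, Chaos \textbf{23}, 013134 (2013).
\bibitem{LBB14} J. Langham, I. Biktasheva, and D. Barkley,
Phys. Rev. E \textbf{90}, 062902 (2014); arXiv:1401.7626.
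\bibitem{BBBF10} I.~V. Biktasheva, D. Barkley, V.~N. Biktashev, and
A.~J. Foulkes, Phys. Rev. E \textbf{81}, 066202 (2010).
\bibitem{BBB10} V.~N. Biktashev, D. Barkley, and I.~V. Biktasheva,
Phys. Rev. Lett. \textbf{104}, 058302 (2010).
\bibitem{AKW93} I.~S. Aranson, L. Kramer, and A. Weber,
Phys. Rev. E \textbf{47}, 3231 (1993).
\bibitem{AK02} I.~S. Aranson and L. Kramer,
Rev. Mod. Phys. \textbf{74}, 99 (2002).
\bibitem{DeCoster} T. De Coster \emph{et al.}, \emph{Laws of mutual spiral wave
interaction in excitable media}, arXiv:2603.05745 (2026).
\bibitem{SS23} B. Sandstede and A. Scheel, \emph{Spiral waves: linear and
nonlinear theory}, Mem. Amer. Math. Soc. \textbf{285} (2023); arXiv:2002.10352.
\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations,
Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York, 1983).
\bibitem{Neishtadt} A.~I. Neishtadt,
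J. Appl. Math. Mech. \textbf{39}, 594 (1975).
\end{thebibliography}

\end{document}
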